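\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

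\title[Optimal rates and fluctuations for power-law interactions]
{Optimal rates and fluctuations for disordered diffusions with power-law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusions in a random environment, indexed by a box of side $2N+1$ in
$\Z^d$, whose interaction decays like the power $-\alpha$ of the distance. The
noise may be degenerate and the drift is only one-sided Lipschitz. For all
$d\ge1$ and $\alpha\ge0$ we find the optimal speed of convergence of the
empirical measure: it is $N^{-\min(1,d/2,|d-\alpha|)}$, with explicit logarithmic
corrections at three exceptional exponents. Around its mean, the empirical
measure satisfies a central limit theorem at scale $N^{-d/2}$ for every $\alpha$.
For $\alpha\le d$ we compute the leading term of the bias. This identifies the
limit of the rescaled error in every dimension, including the critical case
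$\alpha=d/2$. On the torus we expand the bias beyond the Gaussian scale. These
results sharpen the law of large numbers of Lu\c con and Stannat and answer
several of their questions.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine the size and the nature of the error in the
mean field approximation of a spatially extended network of diffusions. An example
to keep in mind is a population of FitzHugh--Nagumo neurons. Each neuron has a
state $\theta=(V,U)$, random bounded parameters $\omega=(a,b)$ and a local drift
\[
c(\theta,\omega)=\bigl(V-V^3/3-U+I_0,\ a(bV-U)\bigr),
\]
and the noise may act on the voltage $V$ only. We place one neuron
$z_i=(\theta_i,\omega_i)$ at each site of $\Lambda_N=\{-N,\dots,N\}^d$ and couple
them through
\begin{equation}\label{eq:system}
\mathrm d\theta_i=c(z_i)\dd t+\sum_{j\in\Lambda_N}w_{ij}\,\Gamma(z_i,z_j)\dd t
+\sigma\dd B_i,\qquad i\in\Lambda_N,
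\end{equation}
where $w_{ij}$ is proportional to $|i-j|^{-\alpha}$.

\subsection{Empirical measure and mean-field limit}
With $n=|\Lambda_N|$ and $x_i=i/2N$, the empirical measure is
\[
\nu^N_t=\frac1n\sum_{i\in\Lambda_N}\delta_{(z_i(t),x_i)}.
\]
It converges to a deterministic measure $\nu_t$, which solves a McKean--Vlasov
equation when $\alpha\le d$. For $\alpha<d$, three effects compete in
$\nu^N_t-\nu_t$: the randomness, of order $N^{-d/2}$; the sampling of the
singularity by the lattice, of order $N^{-(d-\alpha)}$; and the mesh, of order
$N^{-1}$. We show that these are the exact orders and compute each contribution.

\subsection{Existing literature and motivations}

\subsubsection{The law of large numbers}
For $\alpha<d$, Lu\c con and Stannat \cite[Theorem 2.18]{LS14} proved convergence
in a distance built on singular test functions. Their speed is
$N^{-(\gamma\wedge1)}$, for any $\gamma\in[\alpha,d/2)$, when $\alpha<d/2$, and
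$N^{-((d-\alpha)\wedge1)}\ln N$ when $d/2\le\alpha<d$. They conjectured the speed
$N^{-(1\wedge d/2)}$ in the first case and asked for a central limit theorem in the
second. They left the case $\alpha\ge d$ open, expecting a random limit
\cite[Remark 2.7]{LS14}.

Theorem \ref{th:lln} gives the optimal speed for bounded Lipschitz observables and
all $\alpha\ge0$. The limit is always deterministic. Proposition \ref{prop:LS}
proves the conjectured speed in the distance of \cite{LS14}. Estimates for general
weight matrices in terms of $\sum_jw_{ij}^2$ appear in \cite{JPS,LYZ}, and
deterministic limits for interactions of finite range in \cite{LRW}.

\subsubsection{Fluctuations}
The closest work is the sequel \cite{LS16}. It treats the circle ($d=1$), with
$\sigma=\mathrm{Id}$ and very regular coefficients that are bounded in $\theta$.
The fluctuations are Gaussian for $\alpha<1/2$, and deterministic of order
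$N^{\alpha-1}$ for $1/2<\alpha<1$. Three questions are raised there: the critical
case $\alpha=1/2$; the next term for $\alpha>1/2$, expected to be Gaussian; and
the case $\alpha>1$. Recently Shkolnikov and Yeung \cite{SY} proved a central limit
theorem for general matrices with unit row sums and nondegenerate noise; see also
\cite{CLP} for random graphs. For power laws, the denseness condition of \cite{SY}
amounts to $\max w_{ij}=o(n^{-1/2})$, that is, to $\alpha<d/2$.

We show that this threshold comes entirely from the bias: the central limit theorem
around the mean holds for all $\alpha$ (Theorem \ref{th:clt}). Corollary
\ref{cor:limit} extends the transition of \cite{LS16} to all dimensions and to the
box, and settles the critical case. Theorem \ref{th:all} describes all the terms
that precede the Gaussian one on the torus. In particular, the expectation of
\cite{LS16} is correct for $\alpha<3/4$ and false in general for $\alpha>3/4$.

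\subsection{Main lines of proof and organization of the paper}
We regard the system as a deterministic function of independent inputs, one per
site, as Tanaka did \cite{Tanaka}. We compare it with independent nonlinear
processes by Sznitman's coupling \cite{Sznitman}. Fluctuations are controlled by
resampling one input. This tool was used for exchangeable systems by Duerinckx
\cite{Due} and Bernou and Duerinckx \cite{BD}. Here the effect of a resampling is
bounded by a deterministic summable matrix, and an adjoint equation gives its
limit. The Efron--Stein inequality then yields the central limit theorem, and no
speed in the law of large numbers is needed. The same adjoint equation gives the
first term of the bias. The higher terms, whose exchangeable analogues are studied
in \cite{CST}, come from a graph expansion in which all graphs with a bridge cancel.

Section \ref{sec:results} states the results and Section \ref{sec:apriori}
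contains the basic estimates. Sections \ref{sec:lln} to \ref{sec:all} prove the
four theorems in turn. The lattice sums are treated in the Appendix.

\section{Mathematical set-up and main results}\label{sec:results}

\subsection{The model}
Fix $T>0$, $N\ge2$ and $I=[-\frac12,\frac12]^d$. In \eqref{eq:system},
$\theta_i\in\R^m$, the disorder $\omega_i\in\R^{m'}$ is constant in time, and
$\sigma$ is any $m\times m$ matrix. The \emph{inputs} $\xi_i=(z_i(0),B_i)$ are
i.i.d., and $B_i$ is a Brownian motion independent of $z_i(0)$. We set $w_{ii}=0$
and, for $i\ne j$,
\begin{equation}\label{eq:w}
w_{ij}=\frac{|x_i-x_j|^{-\alpha}}{n}\quad(\alpha<d),\qquad
w_{ij}=\frac{|i-j|^{-d}}{\ln N}\quad(\alpha=d),\qquad
w_{ij}=|i-j|^{-\alpha}\quad(\alpha>d).
\end{equation}
The first and third normalizations are those of \cite{LS14}. In all cases the row
sums are of order one. For $\alpha<d$ we write $\beta=d-\alpha$.

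For $\alpha<d$ we also consider the \emph{periodic model}. There
$\Lambda_N=(\Z/2N\Z)^d$, $I=(\R/\Z)^d$ and $|\cdot|$ is the flat distance.
Statements refer to the box unless we say otherwise.

\subsection{Notation and assumptions}
Gradients are taken in $\theta$ unless indicated, and $\nabla_1\Gamma$,
$\nabla_2\Gamma$ refer to the two arguments of $\Gamma$. We write $\|\cdot\|_p$ for
$L^p$ and $\ell^p$ norms. Constants $C$ do not depend on $N$, on the sites or on
$t\le T$.

\begin{assumption}\label{ass}
Condition (A0) holds throughout. The others are added when stated.
\begin{itemize}
\item[(A0)] The functions $c$ and $\Gamma$ are Borel. Each $c(\cdot,\omega)$ is
locally Lipschitz, and
$(\theta-\theta')\cdot(c(\theta,\omega)-c(\theta',\omega))\le L|\theta-\theta'|^2$.
The function $\Gamma$ is bounded, and Lipschitz in $(\theta,\theta')$ uniformly in
$(\omega,\omega')$.
\item[(A1)] $c$ is $C^1$ in $\theta$ and $\Gamma$ is $C^1$ in $(\theta,\theta')$.
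\item[(A$k$)] ($2\le k\le\infty$) $c$ and $\Gamma$ are $C^k$ in these variables. Up
to order $k$, the derivatives of $\Gamma$ are bounded, and $c$ and its derivatives
grow at most polynomially in $z$. All moments of $z_i(0)$ are finite.
\end{itemize}
\end{assumption}

Condition (A0) is weaker than the hypotheses of \cite{LS14}. The FitzHugh--Nagumo
drift is allowed in (A$\infty$).

Let $\cF_{\rm Lip}$ be the set of Borel functions $f(z,x)$ with $|f|\le1$ that are
$1$-Lipschitz in $(\theta,x)$. Let $\cF_k$ be the set of bounded Borel functions
that are $C^k$ in $(\theta,x)$ with bounded derivatives. We denote by $\kappa_d$
the area of the unit sphere of $\R^d$ ($\kappa_1=2$). The Epstein zeta function
$Z_d(\alpha)$ is the meromorphic continuation of
$\sum_{k\in\Z^d\setminus0}|k|^{-\alpha}$; thus $Z_1=2\zeta$.

\subsection{The limit and its linear response}
Let $\alpha\le d$. Put $\Psi(x,\mathrm dy)=\Psi(x,y)\dd y=|x-y|^{-\alpha}\dd y$ if
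$\alpha<d$, and $\Psi(x,\mathrm dy)=\kappa_d\delta_x(\mathrm dy)$ if $\alpha=d$.
Write $a=(\xi,x)$ for an input together with a position. For a function
$\phi(a,a')$ set
\[
\Psi[\phi](a)=\int_I\Psi(x,\mathrm dy)\,\E'\phi\bigl(a,(\xi',y)\bigr),
\]
where $\E'$ integrates the primed variables only. The \emph{nonlinear process}
$\bar z_t(a)=(\bar\theta_t(a),\omega)$ starts from $z(0)$ and solves
\begin{equation}\label{eq:nonlin}
\mathrm d\bar\theta_t(a)=c(\bar z_t(a))\dd t+\Psi[\phi^0_t](a)\dd t+\sigma\dd B_t,
\qquad \phi^0_t(a,a')=\Gamma(\bar z_t(a),\bar z_t(a')).
\end{equation}
We set $\br{\nu_t}f=\int_I\E f(\bar z_t(\xi,x),x)\dd x$. For $\alpha<d$ this is the
McKean--Vlasov solution constructed in \cite[Section 3]{LS14}.

For $\alpha>d$, let $(z_i^\infty)_{i\in\Z^d}$ solve \eqref{eq:system} on the whole
lattice, and set $\br{\nu_t}f=\int_I\E f(z^\infty_0(t),x)\dd x$.

Now let $\alpha\le d$, assume (A1), and fix $t\le T$ and $f\in\cF_2$. The
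\emph{adjoint process} $(p_s(a))_{s\le t}$ is the bounded pathwise solution of
\begin{equation}\label{eq:adj}
-\partial_sp_s=A_s^\top p_s+q_s,\qquad p_t(a)=\nabla f(\bar z_t(a),x),
\end{equation}
where $A_s=\nabla c(\bar z_s)+\Psi[\phi^1_s]$, $q_s=\Psi[\phi^2_s]$ and
\[
\phi^1_s(a,a')=\nabla_1\Gamma(\bar z_s(a),\bar z_s(a')),\qquad
\phi^2_s(a,a')=\nabla_2\Gamma(\bar z_s(a'),\bar z_s(a))^\top p_s(a').
\]
With $\phi^3_s(a,a')=p_s(a')\cdot\Gamma(\bar z_s(a'),\bar z_s(a))$, define
\begin{align*}
g_{t,f}(a)&=f(\bar z_t(a),x)+\int_0^t\Psi[\phi^3_s](a)\dd s,\\
H_{t,f}(x,y)&=\int_0^t\E\bigl[p_s(\xi,x)\cdot
\Gamma(\bar z_s(\xi,x),\bar z_s(\xi',y))\bigr]\dd s,
\end{align*}
where $\xi,\xi'$ are independent. The function $g_{t,f}$ is the total effect of one
particle on the observable. The function $H_{t,f}(x,y)$ is the response to a change
of the weight between $x$ and $y$.

\subsection{Results}

\subsubsection{The optimal law of large numbers}
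Define
\begin{equation}\label{eq:rate}
r_N=\begin{cases}
N^{-d/2}\sqrt{\ln N},&\alpha=d/2\text{ and }d\le2,\\
1/\ln N,&\alpha=d,\\
N^{-1}\ln N,&\alpha=d+1\text{ and }d\ge2,\\
N^{-\min(1,\,d/2,\,|d-\alpha|)},&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}[Law of large numbers]\label{th:lln}
Let $d\ge1$ and $\alpha\ge0$. There is $C$ such that for all $t\le T$,
$f\in\cF_{\rm Lip}$ and $u>0$,
\[
\bP\bigl(|\br{\nu^N_t-\nu_t}f|\ge Cr_N+u\bigr)\le2e^{-nu^2/C}.
\]
In particular $\|\br{\nu^N_t-\nu_t}f\|_p\le C_pr_N$ for every $p<\infty$. This
speed is optimal for every $d$ and $\alpha$: there is a model satisfying
\textup{(A$\infty$)} for which
$\sup_{f\in\cF_{\rm Lip}}\E|\br{\nu^N_T-\nu_T}f|\ge r_N/C$.
\end{theorem}

The distance of \cite{LS14} uses a larger class of test functions, which we recall.
Take $\gamma\in[\alpha,d/2)$ if $\alpha<d/2$, and $\gamma=d/2$ if
$d/2\le\alpha<d$. Put $b=(2\gamma-\alpha)\wedge1$. For $o\in I$, the norm
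$\|f\|_o$ is the sum of three terms: the supremum of $|x-o|^\alpha|f|$, the
Lipschitz constant of $|x-o|^\alpha f$ in $z$, and the $b$-H\"older constant of
$|x-o|^{2\gamma}f$ in $x$. Let $\cD_K=I\cap\frac1{2K}\Z^d$ and
\[
d_K(\nu^N_t,\nu_t)=\sup\bigl\{\|\br{\nu^N_t-\nu_t}f\|_p:\
o\in\cD_1\cup\dots\cup\cD_K,\ \|f\|_o\le1\bigr\}.
\]
Here a site with $x_i=o$ is left out, and $p\ge2$, with $p=2$ if $\alpha<d/2$. The
distance is $d_\infty=\sum_Kc_K(d_K\wedge1)$, for certain $0<c_K\le2^{-K}$.
Hypothesis (H2) of \cite{LS14} allows $|x-y|^{-\alpha}$ to be replaced by any
$\Psi(x,y)\ge0$ such that
\[
\sup_o\|\Psi(\cdot,o)\|_o<\infty,\qquad
\int_I|\Psi(x,y)-\Psi(x',y)|\dd y\le C|x-x'|^{\beta\wedge1}.
\]

\begin{proposition}\label{prop:LS}
\textup{(1)} Let $\alpha<d/2$ and let $\Psi$ be any symmetric weight satisfying
\textup{(H2)}. Then $d_K(\nu^N_t,\nu_t)\le CK^\alpha N^{-(b\wedge d/2)}$. Hence
$d_\infty(\nu^N_t,\nu_t)\le CN^{-(1\wedge d/2)}$ as soon as
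$\gamma\ge(d+2\alpha)/4$.

\textup{(2)} Let $d/2\le\alpha<d$. For every model and all large $N$,
$d_\infty(\nu^N_t,\nu_t)\ge N^{-(\beta\wedge1)}\ln N/C$.
\end{proposition}

The lower bound in (2) is attained by a function of $x$ alone. The logarithm in
\cite{LS14} is therefore forced by the test functions, whatever the dynamics. This
is why Theorem \ref{th:lln} is stated for $\cF_{\rm Lip}$.

\subsubsection{Fluctuations}
Let $(\cG_t(f))$ be the centered Gaussian family with covariance
\[
\E\,\cG_t(f)\cG_{t'}(f')=\begin{cases}
\displaystyle\int_I\Cov\bigl(g_{t,f}(\xi,x),g_{t',f'}(\xi,x)\bigr)\dd x,
&\alpha\le d,\\[2mm]
\displaystyle\int_I\sum_{k\in\Z^d}
\Cov\bigl(f(z^\infty_0(t),x),f'(z^\infty_k(t'),x)\bigr)\dd x,&\alpha>d.
\end{cases}
\]

\begin{theorem}[Central limit theorem]\label{th:clt}
Assume \textup{(A1)}. For all $d\ge1$ and $\alpha\ge0$, the family
\[
\sqrt n\,\bigl(\br{\nu^N_t}f-\E\br{\nu^N_t}f\bigr),\qquad t\le T,\ f\in\cF_2,
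\]
converges to $(\cG_t(f))$ in finite-dimensional distributions. Under
\textup{(A2)}, for any $f_1,\dots,f_k\in\cF_2$, the convergence holds in
$C([0,T],\R^k)$. The same is true for the periodic model.
\end{theorem}

For $\alpha<d$ put
\[
\mathcal S_t(f)=Z_d(\alpha)\int_IH_{t,f}(x,x)\dd x,\qquad
\mathcal B_t(f)=\br{\nu_t}{x\cdot\nabla_xf}
-\alpha\iint_{I^2}\frac{H_{t,f}(x,y)}{|x-y|^\alpha}\dd x\dd y.
\]
In the periodic model, set $\mathcal B_t(f)=0$. For $\alpha=d$ and $x$ interior to
$I$, put
\[
\Theta(x)=\lim_{\rho\to\infty}\Bigl(\sum_{0<|k|\le\rho}|k|^{-d}
-\kappa_d\ln\rho\Bigr)+\kappa_d\ln(2r)+\int_{I\setminus B(x,r)}|x-y|^{-d}\dd y .
\]
This does not depend on the choice of $r\in(0,\dist(x,\partial I))$.

\begin{theorem}[First term of the bias]\label{th:bias}
Assume \textup{(A2)} and let $f\in\cF_2$. If $\alpha<d$, then in the box and in the
periodic model
\[
\E\br{\nu^N_t-\nu_t}f=\frac{\mathcal S_t(f)}{(2N)^{d-\alpha}}
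+\frac{\mathcal B_t(f)}{2N}+o(N^{-(\beta\wedge1)})+O(N^{-d}).
\]
If $\alpha=d$, then
$\ln N\cdot\E\br{\nu^N_t-\nu_t}f\to\int_I\Theta(x)H_{t,f}(x,x)\dd x$.
\end{theorem}

Adding the two results gives the limit of the error.

\begin{corollary}\label{cor:limit}
Assume \textup{(A2)}. Let $\alpha<d$, $f\in\cF_2$ and
$\lambda=\min(1,d/2,d-\alpha)$. In the box and in the periodic model,
\[
(2N)^\lambda\br{\nu^N_t-\nu_t}f\ \xrightarrow{\ \rm law\ }\
\mathbf 1_{\lambda=d/2}\,\cG_t(f)+\mathbf 1_{\lambda=d-\alpha}\,\mathcal S_t(f)
+\mathbf 1_{\lambda=1}\,\mathcal B_t(f).
\]
\end{corollary}

In the critical case $d=1$, $\alpha=1/2$, the scale is exactly $\sqrt N$ and the
limit is Gaussian with mean $2\zeta(1/2)\int H_{t,f}(x,x)\dd x$. The factor
$\sqrt{\ln N}$ in \eqref{eq:rate} thus disappears for $C^2$ data.

\subsubsection{The periodic case}
Let $\varepsilon_N=(2N)^{-(d-\alpha)}$, $s_\infty=\int_I|y|^{-\alpha}\dd y$ and
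$\varsigma_N=\sum_jw_{0j}-s_\infty$.

\begin{theorem}[Expansion of the bias]\label{th:all}
Consider the periodic model, with $\alpha<d$, under \textup{(A$\infty$)}. Let
$t\le T$ and $f\in\cF_\infty$. For every $D<d$ there is a polynomial $\mathcal P$,
independent of $N$, with $\mathcal P(0,0)=\br{\nu_t}f$ and
\[
\E\br{\nu^N_t}f=\mathcal P(\varepsilon_N,\varsigma_N)+O(N^{-D}).
\]
For $D>d/2$, one may therefore center at $\mathcal P(\varepsilon_N,\varsigma_N)$ in
Theorem \ref{th:clt}. If $d\le3$, there are constants $b_k$ such that
\begin{equation}\label{eq:full}
\sqrt n\,\Bigl(\br{\nu^N_t-\nu_t}f
-\sum_{1\le k\le d/(2\beta)}b_k\,(2N)^{-k(d-\alpha)}\Bigr)
\ \xrightarrow{\ \rm law\ }\ \cG_t(f).
\end{equation}
\end{theorem}

\begin{remark}
On the circle, every term of \eqref{eq:full} can occur. Take $m=1$, $c=0$,
$\Gamma=\sigma=1$, $\theta_i(0)=0$ and $f=\sin(\theta+\varphi)$. Then
$\E\br{\nu^N_t}f=e^{-t/2}f(ts_\infty+t\varsigma_N)$, and Lemma
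\ref{lem:lattice}(4) gives
$b_k=e^{-t/2}f^{(k)}(ts_\infty)(2t\zeta(\alpha))^k/k!$. This is nonzero for $t>0$
and generic $\varphi$. For $\alpha>3/4$ the second deterministic term then
dominates the Gaussian one.
\end{remark}

\begin{remark}
Some questions are not treated here. For $\alpha>d$ we do not compute the
coefficient of the bias, and in the box we do not expand beyond Theorem
\ref{th:bias}. Our limit theorems concern finitely many test functions, whereas
\cite{LS16,SY} work in spaces of distributions.
\end{remark}

\section{The nonlinear process and a priori estimates}\label{sec:apriori}

\subsection{Pathwise bounds}\label{sec:path}
In this subsection the weights are any real symmetric numbers on a countable set,
with $w_{ii}=0$ and $\sup_i\sum_j|w_{ij}|\le S$. We put $W=(|w_{ij}|)$. A
deterministic bounded drift, Lipschitz in $\theta_i$, may be added to
\eqref{eq:system}.

Fix an input and a bounded field $b(t,\theta)$, Lipschitz in $\theta$. The equation
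$\mathrm d\theta=(c+b)\dd t+\sigma\dd B$ is an ordinary differential equation for
$y=\theta-\sigma B$. It does not explode, since
\begin{equation}\label{eq:noexp}
\tfrac{\mathrm d}{\mathrm dt}|y|\le L|y|+|c(\sigma B_t,\omega)|+\|b\|_\infty .
\end{equation}
Two paths with the same input and with drifts $c+b_t$ and $c+\tilde b_t$ satisfy
\begin{equation}\label{eq:comp}
\tfrac{\mathrm d}{\mathrm dt}|\theta-\tilde\theta|
\le L|\theta-\tilde\theta|+|b_t-\tilde b_t|\quad\text{a.e.}
\end{equation}
Freeze the second argument of $\Gamma$ and iterate, using \eqref{eq:comp} in the
supremum norm over sites and inputs. This gives existence and uniqueness for
\eqref{eq:system}, on finite or infinite sets, and for \eqref{eq:nonlin}.

By \eqref{eq:comp}, every path with input $\xi$ stays within a deterministic
distance of the path with $b=0$. Hence all these paths, and the segments between
them, lie in a closed ball that depends on $\xi$ only. Under (A$k$), $k\ge2$, let
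$\cK(\xi)\ge1$ bound $c$ and the finitely many derivatives of $c$ in use on that
ball. By \eqref{eq:noexp}, $\cK$ can be chosen with all moments finite.

We use Gronwall's lemma in the following form. If $u_i\ge0$ are uniformly bounded,
$u_i(0)=0$ and $\dot u_i\le C_1u_i+C_1\sum_jW_{ij}u_j+h_i$ with $h_i\ge0$, then
\begin{equation}\label{eq:gron}
\sup_{t\le T}u_i(t)\le C\sum_j(e^{C_1TW})_{ij}\int_0^Th_j(s)\dd s.
\end{equation}
Fix $C_1$ large in terms of $L$, $S$ and the Lipschitz constants, and put
\[
R=(W+W^2)e^{C_1TW},\qquad P=\mathrm{Id}+R.
\]
These matrices are symmetric and have bounded row sums. Moreover
$\max R_{ij}\le C\max W_{ij}$, and $e^{C_1TW}\le CP$ entrywise.

For a function $U$ of the inputs, let $U^k$ be its value when $\xi_k$ is replaced
by an independent copy $\xi_k'$, and let $D_kU=U-U^k$.

\begin{lemma}\label{lem:infl}
For all values of the inputs, all $i\ne k$ and all $t\le T$,
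\[
|D_k\theta_i|+\sum_{j\ne k}W_{ij}|D_k\theta_j|+W_{ik}\le CR_{ik}.
\]
Consequently $|D_kf(z_i,x_i)|\le CP_{ik}$ for all $i,k$ and $f\in\cF_{\rm Lip}$.
\end{lemma}

\begin{proof}
The function $\Gamma$ is bounded. By \eqref{eq:comp}, the functions
$u_i=|D_k\theta_i|\mathbf 1_{i\ne k}$ therefore satisfy the hypothesis of
\eqref{eq:gron} with $h_i=CW_{ik}$. So $u_i\le C(We^{C_1TW})_{ik}$, and the first
claim follows. For the second claim with $i=k$, use $|f|\le1$.
\end{proof}

We recall the Efron--Stein and bounded differences inequalities
\cite[Theorems 3.1 and 6.2]{BLM}:
\begin{equation}\label{eq:ES}
\Var U\le\tfrac12\sum_k\|D_kU\|_2^2,\qquad
\bP(|U-\E U|\ge u)\le2\exp\Bigl(-\frac{2u^2}{\sum_k\sup|D_kU|^2}\Bigr).
\end{equation}
The increments of the Doob martingale of $U$ are conditional expectations of the
$D_kU$. Orthogonality and Burkholder's inequality therefore give
\begin{equation}\label{eq:cov}
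|\Cov(U,V)|\le\sum_k\|D_kU\|_2\|D_kV\|_2,\qquad
\|U-\E U\|_4^2\le C\sum_k\|D_kU\|_4^2.
\end{equation}

\subsection{Coupling with the nonlinear process}
We return to \eqref{eq:w}, with $\alpha\le d$. Divide $I$ into $n$ cubes $Q_i$ of
side $h=n^{-1/d}$ and centre $y_i=ih$, so that $x_i\in Q_i$. Let $\Psi_N=nw_{ij}$
on $Q_i\times Q_j$, and set
\[
v_N^2=\max_i\sum_jw_{ij}^2,\qquad
\delta_N=\sup_x\int_I|\Psi_N-\Psi|(x,y)\dd y\quad(\alpha<d).
\]
Comparison with integrals gives
\begin{equation}\label{eq:v}
v_N\asymp N^{-d/2},\quad N^{-d/2}\sqrt{\ln N},\quad N^{-(d-\alpha)},\quad 1/\ln N
\end{equation}
for $\alpha<d/2$, $\alpha=d/2$, $d/2<\alpha<d$ and $\alpha=d$ respectively. The
same holds with $\min_i$ in place of $\max_i$.

In the box, let $\ell_i=N+1-|i|_\infty$ be the depth of site $i$. Each depth is
taken by a proportion at most $C/N$ of the sites. Hence every power of
$\ln(3N/\ell_i)$ has a bounded average over $\Lambda_N$. The next lemma is proved
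in the Appendix.

\begin{lemma}\label{lem:lattice}
Let $\alpha<d$ and $\eta=(\beta\wedge1)/2$.
\begin{enumerate}
\item In both geometries, $\int|\Psi(x,y)-\Psi(x',y)|\dd y\le C|x-x'|^\eta$. Also
$\delta_N\le CN^{-(\beta\wedge1)}$ if $\beta\ne1$, and $\delta_N\le CN^{-1}\ln N$
if $\beta=1$.
\item In the box, if $\beta=1$, $u\in C^\eta(I)$ and $x\in Q_i$, then
\[
\Bigl|\int_I(\Psi_N-\Psi)(x,y)u(y)\dd y\Bigr|
\le C\|u\|_{C^\eta}N^{-1}\ln(3N/\ell_i).
\]
\item If $H\in C^\eta(I^2)$, then
\[
\iint(\Psi_N-\Psi)H=\frac{Z_d(\alpha)}{(2N)^\beta}\int H(x,x)\dd x
-\frac\alpha{2N}\iint\Psi H+o(N^{-(\beta\wedge1)}).
\]
In the periodic model the second term is absent.
\item In the periodic model,
$\varsigma_N=Z_d(\alpha)\varepsilon_N+O(N^{-2}\ln N)$.
\end{enumerate}
\end{lemma}

For $\alpha<d$, part (1) and \eqref{eq:comp} show that $\bar\theta_t(\xi,\cdot)$ is
$\eta$-H\"older, uniformly in $t$ and $\xi$. For $\alpha=d$, $\bar\theta$ does not
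depend on $x$.

Under (A1) we have $y\cdot A_sy\le C|y|^2$, so the resolvent of $A_s$ is bounded by
a deterministic constant. Picard iteration then gives a unique bounded solution of
\eqref{eq:adj}. For $\alpha=d$, the position enters \eqref{eq:adj} only through the
terminal condition. In that case $p$ is Lipschitz in $x$, uniformly in $s$ and
$\xi$.

Let $X_i$ be uniform on $Q_i$, independent of each other and of the inputs. Put
$a_i=(\xi_i,X_i)$ and $\bar z_i=\bar z(a_i)$. The $a_i$ are independent, and
\begin{equation}\label{eq:strat}
\frac1n\sum_i\E f(\bar z_i(t),X_i)=\br{\nu_t}f.
\end{equation}
Set $\Delta_i=\theta_i-\bar\theta_i$, $\Delta_i^*=\sup_{t\le T}|\Delta_i(t)|$ and
\[
\cE_i[\phi]=\sum_jw_{ij}\phi(a_i,a_j)-\Psi[\phi](a_i).
\]
Let $e_i=v_N+\delta_N$ if $\alpha<d$, and $e_i=\ln(3N/\ell_i)/\ln N$ if
$\alpha=d$. In both cases $\bar e_N^2:=n^{-1}\sum_ie_i^2$ tends to $0$.

\begin{lemma}\label{lem:coupling}
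Let $\phi$ be bounded and, if $\alpha=d$, uniformly Lipschitz in the second
position. Let $p<\infty$. Then
\begin{gather}
\E\bigl[\cE_i[\phi]\,\big|\,a_i\bigr]
=\int(\Psi_N-\Psi)(X_i,\mathrm dy)\,\E'\phi(a_i,(\xi',y)),\label{eq:cond}\\
\bigl\|\cE_i[\phi]-\E[\cE_i[\phi]\,|\,a_i]\bigr\|_p\le Cv_N,\qquad
\|\cE_i[\phi]\|_p\le Ce_i.\label{eq:local}
\end{gather}
Moreover
\begin{equation}\label{eq:Delta}
\Delta_i^*\le C\sum_jP_{ij}\int_0^T|\cE_j[\phi^0_s]|\dd s,\qquad
\frac1n\sum_i\|\Delta_i^*\|_p^2\le C\bar e_N^2.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:cond} is the definition of $\Psi_N$. Given $a_i$, the variables
$\phi(a_i,a_j)$, $j\ne i$, are independent and bounded. Hoeffding's inequality gives
the first bound in \eqref{eq:local}.

If $\alpha<d$, the right side of \eqref{eq:cond} is $O(\delta_N)$. If $\alpha=d$,
its modulus is at most
\[
C\Bigl|\sum_jw_{ij}-\kappa_d\Bigr|+\frac CN\sum_jw_{ij}|i-j|.
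\]
The second term is $O(1/\ln N)$. The first is $O(e_i)$, because
$\sum_{0<|k|\le\rho}|k|^{-d}=\kappa_d\ln\rho+O(1)$, and $\Lambda_N-i$ contains
$\{|k|<\ell_i\}$ and is contained in $\{|k|\le2\sqrt dN\}$. This proves
\eqref{eq:local}.

Finally,
\begin{equation}\label{eq:Deltadot}
\dot\Delta_i=c(z_i)-c(\bar z_i)
+\sum_jw_{ij}\bigl[\Gamma(z_i,z_j)-\Gamma(\bar z_i,\bar z_j)\bigr]+\cE_i[\phi^0].
\end{equation}
So \eqref{eq:gron} gives the first part of \eqref{eq:Delta}. The second part follows
from \eqref{eq:local}, since $P$ is bounded on $\ell^2$.
\end{proof}

\section{Law of large numbers}\label{sec:lln}

\begin{proof}[Proof of Theorem \ref{th:lln}]
Let $F=\br{\nu^N_t}f$. Lemma \ref{lem:infl} gives $|D_kF|\le C/n$. By
\eqref{eq:ES}, it remains to show that $|\E F-\br{\nu_t}f|\le Cr_N$.

\emph{The case $\alpha\le d$.} By \eqref{eq:strat} and \eqref{eq:Delta},
\[
|\E F-\br{\nu_t}f|\le\frac CN+\frac Cn\sum_i\int_0^T\E|\cE_i[\phi^0_s]|\dd s.
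\]
If $\alpha\ne d-1$, this is at most $C(N^{-1}+\bar e_N)\le Cr_N$, by \eqref{eq:v}
and Lemma \ref{lem:lattice}(1). If $\alpha=d-1$, apply Lemma
\ref{lem:lattice}(2) in \eqref{eq:cond}; this is allowed because $\bar\theta$ is
H\"older in the position. We get
$\E|\cE_i[\phi^0_s]|\le Cv_N+CN^{-1}\ln(3N/\ell_i)$, whose average is again at most
$Cr_N$.

\emph{The case $\alpha>d$.} Build $P$ from the weights on $\Z^d$. For a finite set
$V$, let $z^V$ solve \eqref{eq:system} on $V$, and put
$e_j^V=\sum_{l\notin V}w_{jl}$. By \eqref{eq:comp} and \eqref{eq:gron},
\begin{equation}\label{eq:volume}
\sup_{t\le T}|\theta_i^V-\theta_i^\infty|\le C\sum_{j\in V}P_{ij}e_j^V,
\qquad i\in V.
\end{equation}
Each $z_i^\infty$ has the law of $z_0^\infty$. So the bias is at most
$C(N^{-1}+\partial_N)$, where
\[
\partial_N:=\frac1n\sum_{j\in\Lambda_N}e_j^{\Lambda_N}
\asymp\frac1n\sum_{j\in\Lambda_N}\ell_j^{d-\alpha}
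\asymp\frac1N\sum_{\ell=1}^N\ell^{d-\alpha}.
\]
Since $r_N\asymp N^{-d/2}+N^{-1}+\partial_N$, the upper bound is proved.

\emph{Optimality.} Take $m=2$, $c=0$, $\sigma=0$, $\theta_i(0)=0$, symmetric signs
$\omega_i=\pm1$, and $\Gamma(z,z')=(\sin(\pi\omega'/2),1)$. Then
\[
\theta_i(t)=t\Bigl(\sum_jw_{ij}\omega_j,\ \sum_jw_{ij}\Bigr).
\]
Let $M=1+TS$ and consider four test functions.
\begin{itemize}
\item $f=\sin(\pi\omega/2)$ gives a mean absolute error of order $n^{-1/2}$.
\item $f=|x^{(1)}|$ gives the error $1/(4(2N+1))$.
\item For $\alpha\le d$, the function $f=1\wedge(|\theta^{(1)}|/M)$ has
$\br{\nu_T}f=0$, while $\E\br{\nu^N_T}f\asymp v_N$ by Khintchine's inequality.
\item For $\alpha>d$, the function $f=1\wedge(|\theta^{(2)}|/M)$ gives the error
$T\partial_N/M$.
\end{itemize}
In every case the largest of these errors has order $r_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LS}]
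(1) Let $\|f\|_o\le1$ and $x\in Q_i$, and write $r=|x-o|$. Suppose
$\dist(o,Q_i)\ge2\sqrt dh$. Writing $f=r^{-2\gamma}\cdot r^{2\gamma}f$ gives
\[
|f(z,x)-f(z,x_i)|\le C(h^br^{-2\gamma}+hr^{-\alpha-1}).
\]
There are $O(1)$ other cells. Since $|x_i-o|\ge1/(2KN)$ whenever $x_i\ne o$, they
contribute $O(K^\alpha h^{d-\alpha})$ to the sum below. Using $2\gamma<d$ and
$\alpha<d/2$, we obtain
\begin{equation}\label{eq:quad}
\sum_i\int_{Q_i}\sup_z|f(z,x)-f(z,x_i)|\dd x\le CK^\alpha h^{b\wedge d/2}.
\end{equation}
The factor $K^\alpha$ is not needed when $o\in\cD_N$. Apply this to
$\Psi(x_i,\cdot)$ and use the second condition in (H2). This gives
$\delta_N\le Ch^{b\wedge d/2}$.

Lemma \ref{lem:coupling} holds for this $\Psi$ with the same proof, and
$v_N\le Ch^{d/2}$. Hence $\max_i\|\Delta_i^*\|_2\le Ch^{b\wedge d/2}$. Let
$\bar F=n^{-1}\sum_if(\bar z_i,x_i)$. Then
\begin{align*}
\|\br{\nu^N_t}f-\bar F\|_2&\le\frac1n\sum_i|x_i-o|^{-\alpha}\|\Delta_i^*\|_2
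\le CK^\alpha h^{b\wedge d/2},\\
\Var\bar F&\le\frac1{n^2}\sum_i|x_i-o|^{-2\alpha}\le CK^{2\alpha}h^d.
\end{align*}
Finally, $|\E\bar F-\br{\nu_t}f|$ is bounded by \eqref{eq:quad}, in view of
\eqref{eq:strat}.

(2) Here $b=\beta\wedge1$. Take $o=0$ and
$f(x)=|x|^{-d}\min(\dist(x,\cD_N)^b,|x|^\beta)$. Then $\|f\|_0\le C$ and
$\br{\nu^N_t}f=0$. For $|x|\ge N^{-b/(2\beta)}$ and large $N$, the minimum is its
first argument. Hence $\br{\nu_t}f=\int f\ge N^{-b}\ln N/C$.
\end{proof}

\section{The central limit theorem}\label{sec:clt}

\subsection{The case $\alpha\le d$}
Fix $t$ and $f\in\cF_2$. Write $F=\br{\nu^N_t}f$, $g=g_{t,f}$ and
$a_k'=(\xi_k',X_k)$. We abbreviate $p_s(a_i)$, $A_s(a_i)$, $q_s(a_i)$ to $p_i$,
$A_i$, $q_i$.

Call a family $(Y_i)_{i\in\Lambda_N}$ \emph{negligible} if
$n^{-1}\sum_i\E|Y_i|\to0$. Multiplication by $W$ or $R$ preserves this property. By
Lemma \ref{lem:coupling}, the families $\Delta_i^*$ and
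$\int_0^t|\cE_i[\phi^l_s]|\dd s$, $0\le l\le3$, are negligible.

\begin{proposition}\label{prop:response}
The family $nD_kF-g(a_k)+g(a_k')$, $k\in\Lambda_N$, is uniformly bounded and
negligible.
\end{proposition}

\begin{proof}
Boundedness follows from Lemma \ref{lem:infl}.

\emph{Step 1: linearization.} Fix $k$, and let $d_i=D_k\theta_i$ for $i\ne k$. By
the fundamental theorem of calculus,
\begin{equation}\label{eq:lin}
\dot d_i=\tilde A_id_i+\sum_{j\ne k}w_{ij}\tilde C_{ij}d_j
+w_{ik}\bigl[\Gamma(z_i,z_k)-\Gamma(z_i,z_k^k)\bigr].
\end{equation}
Here $\tilde C_{ij}$ is the average of $\nabla_2\Gamma$ on the segment from
$(z_i^k,z_j^k)$ to $(z_i,z_j)$. The matrix $\tilde A_i$ is the corresponding average
of
$\nabla c+\sum_{j\ne k}w_{ij}\nabla_1\Gamma+w_{ik}\nabla_1\Gamma(\cdot,z_k^k)$.

On these segments the $i$th state is within $\rho_i=\Delta_i^*+C\max R$ of
$\bar z_i$. The family $\rho_i$ is negligible, since $\max w_{ij}\to0$. Let $m_i$
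be the largest oscillation of $\nabla c$ on the balls of radius $\rho_i$ around
$\bar z_i(s)$, $s\le t$, truncated at $1$. Let $m_{ij}$ be the analogous
oscillation of $\nabla\Gamma$, which is bounded.

The path $\bar z_i$ lies in a compact set that depends on $\xi_i$ only. By (A1),
therefore, $m_{ij}\le\mathfrak m(\xi_i,\xi_j,\rho_i+\rho_j)$ for a bounded function
$\mathfrak m$, independent of $N$, which decreases to $0$ as its last argument
decreases to $0$. For every $r>0$ and $i\ne j$,
\[
\E m_{ij}\le\E\,\mathfrak m(\xi,\xi',r)+Cr^{-1}\E(\rho_i+\rho_j).
\]
The same argument applies to $m_i$. Letting $N\to\infty$ and then $r\to0$, we see
that
\[
Y_i=\rho_i+h+m_i+\sum_jw_{ij}(m_{ij}+m_{ji})
+\int_0^t\bigl(|\cE_i[\phi^1_s]|+|\cE_i[\phi^2_s]|\bigr)\dd s
\]
is negligible. It does not depend on $k$. For $i\ne k$ we have
\begin{equation}\label{eq:coef}
1\wedge\int_0^t|\tilde A_i-A_i|\dd s\le CY_i,\qquad
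\int_0^t\Bigl|\sum_{j\ne k}w_{ji}\tilde C_{ji}^\top p_j-q_i\Bigr|\dd s\le CY_i.
\end{equation}
In both bounds the term $j=k$ costs $O(w_{ik})=O(\rho_i)$.

\emph{Step 2: duality.} By \eqref{eq:adj} and \eqref{eq:lin},
\begin{multline}\label{eq:dual}
\frac{\mathrm d}{\mathrm ds}(p_i\cdot d_i)
=p_i\cdot(\tilde A_i-A_i)d_i-q_i\cdot d_i\\
+\sum_{j\ne k}w_{ij}\,p_i\cdot\tilde C_{ij}d_j
+w_{ik}\,p_i\cdot\bigl[\Gamma(z_i,z_k)-\Gamma(z_i,z_k^k)\bigr].
\end{multline}
Let $J_i$ be the time integral of the first term on the right. Lemma
\ref{lem:infl} gives $|J_i|\le CR_{ik}\int_0^t|\tilde A_i-A_i|\dd s$. It also shows
that the integrals of all other terms of \eqref{eq:dual}, including the left side,
are $O(R_{ik})$. Hence $|J_i|\le CR_{ik}$ as well. Together with \eqref{eq:coef},
these two bounds give $|J_i|\le CR_{ik}Y_i$.

Now integrate \eqref{eq:dual} and sum over $i\ne k$. Exchange $i$ and $j$ in the
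double sum and use the second bound in \eqref{eq:coef}. This gives
\begin{equation}\label{eq:sumdual}
\sum_{i\ne k}p_i(t)\cdot d_i(t)
=\int_0^t\sum_iw_{ik}\,p_i\cdot\bigl[\Gamma(z_i,z_k)-\Gamma(z_i,z_k^k)\bigr]\dd s
+O\bigl((RY)_k\bigr).
\end{equation}

\emph{Step 3: conclusion.} The left side of \eqref{eq:sumdual} equals
$\sum_{i\ne k}D_kf(z_i(t),x_i)+O((RY)_k)$. On the right side, replace $z_i$, $z_k$,
$z_k^k$ by $\bar z(a_i)$, $\bar z(a_k)$, $\bar z(a_k')$. The error is negligible,
because $\theta_k^k-\bar\theta(a_k')$ has the law of $\Delta_k$. The integrand
becomes
\[
\sum_iw_{ki}\bigl[\phi^3_s(a_k,a_i)-\phi^3_s(a_k',a_i)\bigr].
\]
By \eqref{eq:local}, we may replace it by
$\Psi[\phi^3_s](a_k)-\Psi[\phi^3_s](a_k')$, again with a negligible error. Finally,
$D_kf(z_k(t),x_k)$ differs from $f(\bar z_t(a_k),X_k)-f(\bar z_t(a_k'),X_k)$ by a
negligible family. Adding the two contributions proves the proposition.
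\end{proof}

Let $L_N=n^{-1/2}\sum_k\bigl(g(a_k)-\E[g(a_k)\,|\,X_k]\bigr)$. Conditionally on
$(X_k)$, the variable $\sqrt n(F-\E F)-L_N$ is centered. By \eqref{eq:ES} and
Proposition \ref{prop:response},
\[
\E\bigl|\sqrt n(F-\E F)-L_N\bigr|^2
\le\frac1{2n}\sum_k\E\bigl|nD_kF-g(a_k)+g(a_k')\bigr|^2\longrightarrow0.
\]
The variable $L_N$ is a normalized sum of independent, centered, uniformly bounded
terms. Its variance is exactly $\int_I\Var g(\xi,x)\dd x$. Lindeberg's theorem,
applied to linear combinations over $(t,f)$, gives the finite-dimensional
convergence. The argument covers the periodic model too.

\begin{remark}
For $f$ independent of $x$, the proof applies to any nonnegative symmetric matrices
with zero diagonal, unit row sums and $\max w_{ij}\to0$. Take $\Psi\equiv1$; then
\eqref{eq:cond} vanishes for $\phi^0,\dots,\phi^3$, and $v_N\to0$. For instance,
after centering at the mean, the mean field central limit theorem holds on regular
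graphs of any diverging degree. Centering at the limit, as in \cite{SY}, is proved
there for degrees much larger than $\sqrt n$.
\end{remark}

\subsection{The case $\alpha>d$}
Let $z_i^{(\ell)}=z_i^{i+\Lambda_\ell}$ and
$F^{(\ell)}=n^{-1}\sum_{i\in\Lambda_N}f(z_i^{(\ell)}(t),x_i)$. By
\eqref{eq:volume}, $|\theta_i^{(\ell)}-\theta_i^\infty|\le\eta_\ell$, where
$\eta_\ell\to0$ by dominated convergence. Likewise
$|\theta_i-\theta_i^\infty|\le u_i$, for deterministic $u_i$ with average
$O(\partial_N)$. With Lemma \ref{lem:infl}, this gives
\[
\bigl|D_k\bigl(f(z_i,x_i)-f(z_i^{(\ell)},x_i)\bigr)\bigr|
\le C\min(P_{ik},\eta_\ell+u_i).
\]
The function $\varpi(r)=\sum_k\min(P_{0k},r)$ is concave and tends to $0$ at $0$.
By \eqref{eq:ES}, the bound $\sum_iP_{ik}\le C$ and Jensen's inequality,
\begin{equation}\label{eq:trunc}
n\Var(F-F^{(\ell)})\le\frac Cn\sum_{i\in\Lambda_N}\varpi(\eta_\ell+u_i)
\le C\varpi(\eta_\ell+C\partial_N).
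\end{equation}

For fixed $\ell$, the summands of $F^{(\ell)}$ are bounded and have a finite range
of dependence. The cumulant of order $j\ge3$ of $\sqrt nF^{(\ell)}$ is therefore
$O(n^{1-j/2})$. Its variance tends to
\[
\int_I\sum_k\Cov\bigl(f(z_0^{(\ell)}(t),x),f(z_k^{(\ell)}(t),x)\bigr)\dd x.
\]
So $\sqrt n(F^{(\ell)}-\E F^{(\ell)})$ has a Gaussian limit. By \eqref{eq:cov}, the
$k$th covariance is bounded by $C(P^2)_{0k}$, which is summable and independent of
$\ell$. Let $N\to\infty$ and then $\ell\to\infty$, using \eqref{eq:trunc}. The same
argument applies to linear combinations, and gives the finite-dimensional
convergence.

\subsection{Tightness}
Assume (A2) and let $\alpha\ge0$. Then
$\|\theta_i(t)-\theta_i(s)\|_4\le C|t-s|^{1/2}$. For $i\ne k$, \eqref{eq:lin} gives
$|\dot d_i|\le C\cK(\xi_i)R_{ik}$. Write $D_kf(z_i,x_i)$ as the product of $d_i$
with an average of $\nabla f$. We find
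\[
\|D_kf(z_i(t),x_i)-D_kf(z_i(s),x_i)\|_4\le CP_{ik}|t-s|^{1/2},
\]
and this also holds for $i=k$. By \eqref{eq:cov}, the increments of the centered and
normalized process have fourth moment at most $C|t-s|^2$. Kolmogorov's criterion
completes the proof of Theorem \ref{th:clt}. \qed

\section{The first term of the bias}\label{sec:bias}

\begin{proof}[Proof of Theorem \ref{th:bias}]
Write $H=H_{t,f}$. By \eqref{eq:strat} and Taylor's formula,
\begin{equation}\label{eq:taylor}
\E\br{\nu^N_t-\nu_t}f=\frac1n\sum_i\E\,p_i(t)\cdot\Delta_i(t)
+\sum_i\int_{Q_i}\varphi(x)\cdot(x_i-x)\dd x+O(\bar e_N^2+h^2),
\end{equation}
where $\varphi(x)=\E\nabla_xf(\bar z_t(\xi,x),x)$ is continuous. In the box,
$x_i-x=y_i/2N+(y_i-x)$, and $y_i-x$ has mean zero on $Q_i$. So the second sum is
$\br{\nu_t}{x\cdot\nabla_xf}/2N+o(1/N)$. In the periodic model $x_i=y_i$, and this
sum is $o(1/N)$.

Expanding \eqref{eq:Deltadot} gives
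\[
\dot\Delta_i=(A_i+\cE_i[\phi^1])\Delta_i
+\sum_jw_{ij}\nabla_2\Gamma(\bar z_i,\bar z_j)\Delta_j+\cE_i[\phi^0]
+O\Bigl(\cK(\xi_i)|\Delta_i|^2+\sum_jw_{ij}|\Delta_j|^2\Bigr).
\]
By \eqref{eq:adj} and the symmetry of $w$,
\[
\frac{\mathrm d}{\mathrm ds}\sum_ip_i\cdot\Delta_i
=\sum_i\Bigl(p_i\cdot\cE_i[\phi^0]+p_i\cdot\cE_i[\phi^1]\Delta_i
+\cE_i[\phi^2]\cdot\Delta_i+O\bigl(\cK(\xi_i)|\Delta_i|^2\bigr)\Bigr).
\]
By Lemma \ref{lem:coupling} and H\"older's inequality, the last three terms have
total expectation $O(n\bar e_N^2)$. In the first term, $p_i$ is a function of $a_i$,
so \eqref{eq:cond} applies. Therefore
\begin{equation}\label{eq:response}
\frac1n\sum_i\E\,p_i(t)\cdot\Delta_i(t)
=\int_I\mathrm dx\int_I(\Psi_N-\Psi)(x,\mathrm dy)\,H(x,y)+O(\bar e_N^2).
\end{equation}

Let $\alpha<d$. By Lemma \ref{lem:lattice}(1) and the H\"older continuity of
$\bar\theta$, the functions $A_s(\xi,\cdot)$, $q_s(\xi,\cdot)$ and $p_t(\xi,\cdot)$
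are $\eta$-H\"older with constant $C\cK(\xi)$. By \eqref{eq:adj}, so is
$p_s(\xi,\cdot)$. Hence $H\in C^\eta(I^2)$, and Lemma \ref{lem:lattice}(3) evaluates
\eqref{eq:response}. By \eqref{eq:v} and Lemma \ref{lem:lattice}(1),
$\bar e_N^2=O(N^{-d})+o(N^{-(\beta\wedge1)})$. This proves the first claim.

Let $\alpha=d$. Then $\bar e_N^2=O(\ln^{-2}N)$, and $H(x,y)$ does not depend on $y$.
The integral in \eqref{eq:response} equals
\[
\frac1{\ln N}\sum_i\int_{Q_i}
\Bigl(\sum_{j\in\Lambda_N\setminus\{i\}}|i-j|^{-d}-\kappa_d\ln N\Bigr)H(x,x)\dd x.
\]
Fix an interior point $x$, let $Q_i\ni x$, and split the inner sum at
$|i-j|=2Nr$. The outer part is a Riemann sum, so the bracket tends to $\Theta(x)$.
The bracket is also $O(\ln(3N/\ell_i))$, hence bounded in $L^2(I)$. We may therefore
pass to the limit under the integral.
\end{proof}

\section{The periodic case: expansion of the bias}\label{sec:all}

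We work on $\Lambda_N=(\Z/2N\Z)^d$ under (A$\infty$). Riemann sums of smooth
periodic functions converge faster than any power of $N$. By translation invariance,
we may therefore replace $f$ by $\int_If(\cdot,x)\dd x$ and assume that $f=f(z)$.

A \emph{kernel} is an even function $u:\Lambda_N\to\R$ with $u(0)=0$. We write
$u_{ij}=u(i-j)$. For a kernel $u$ and $s\in\R$, consider
\begin{equation}\label{eq:mixed}
\mathrm d\theta_i=\Bigl(c(z_i)+\sum_ju_{ij}\Gamma(z_i,z_j)
+s\,\E'\Gamma(z_i,z_0')\Bigr)\dd t+\sigma\dd B_i,
\end{equation}
where $z'$ is an independent copy of the solution. This system is well posed, as in
Section \ref{sec:path}, and its law is translation invariant. Lemma \ref{lem:infl}
applies to it, since the last term of the drift is a deterministic field. Put
$\Phi(u,s)=\E f(z_0(t))$. Then $\E\br{\nu^N_t}f=\Phi(w,0)$ and
$\br{\nu_t}f=\Phi(0,s_\infty)$. Below, $s$ and the $\ell^1$ norms of all kernels
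stay bounded.

Let $(u,s)$ depend affinely on $\tau\in[0,1]$. Formal differentiation of
\eqref{eq:mixed} shows that $Y=\partial_\tau^k\theta$ solves
\begin{equation}\label{eq:var}
\dot Y_i=\sum_j\cA_{ij}Y_j+s\,\E'[\nabla_2\Gamma(z_i,z_0')Y_0']+\Xi_i,
\qquad Y(0)=0.
\end{equation}
Here $\cA_{ij}=u_{ij}\nabla_2\Gamma(z_i,z_j)$ for $j\ne i$, and
\[
\cA_{ii}=\nabla c(z_i)+\sum_ju_{ij}\nabla_1\Gamma(z_i,z_j)
+s\,\E'\nabla_1\Gamma(z_i,z_0').
\]
The source $\Xi$ is given by the chain rule and involves only derivatives of order
less than $k$. By Gronwall's lemma, the resolvent $U(r,r')$ of $\cA$ satisfies
$|U_{ij}|\le CP_{ij}$. Hence
\[
\max_i\bigl\|\sup_r|Y_i(r)|\bigr\|_p\le C\max_i\sup_r\|\Xi_i(r)\|_p.
\]
By \eqref{eq:gron}, $\theta$ is Lipschitz in $\tau$. Apply the last estimate to
difference quotients and argue by induction on $k$, using the moments of $\cK$. This
shows that the derivatives exist in every $L^p$ and solve \eqref{eq:var}. They are
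bounded in $L^p$ uniformly in $i$, $\tau$ and $N$.

\subsection{Replacing a flat kernel by a mean field}

\begin{lemma}\label{lem:flat}
For kernels $u$ and $v$, with $s=\sum_kv(k)$, we have
$|\Phi(u+v,0)-\Phi(u,s)|\le C\|v\|_\infty$.
\end{lemma}

\begin{proof}
Use the parameters $(u+\tau v,(1-\tau)s)$, and build $W$ and $P$ from $|u|+|v|$.
Then $Y=\partial_\tau\theta$ solves \eqref{eq:var} with source
\[
\Xi_i=\sum_jv_{ij}\bigl[\Gamma(z_i,z_j)-\E'\Gamma(z_i,z_j')\bigr].
\]
Let $\psi(r)=\sup_\varphi|\E\,\varphi(z_0(r))\cdot Y_0(r)|$, where $\varphi$ ranges
over vector fields that are bounded by $1$ and $1$-Lipschitz in $\theta$. It is
enough to show that $\psi\le C\|v\|_\infty$. The second term of \eqref{eq:var} is
$O(\psi)$. With $V_i=U_{0i}(r,r')^\top\varphi(z_0(r))$, Duhamel's formula gives
\begin{equation}\label{eq:psi}
|\E\,\varphi(z_0(r))\cdot Y_0(r)|\le C\int_0^r\psi(r')\dd r'
+\int_0^r\sum_i|\E\,V_i\cdot\Xi_i(r')|\dd r'.
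\end{equation}

We first claim that $\sum_{i,l}\E|D_lV_i|\le C$. Lemma \ref{lem:infl} gives
$\E|D_l\cA_{jj}|\le C(P+WP)_{jl}$, and
$|D_l\cA_{jj'}|\le CW_{jj'}(P_{jl}+P_{j'l})$ for $j'\ne j$. Hence
$\sup_j\sum_{j',l}\E|D_l\cA_{jj'}|\le C$. Moreover
\[
D_lU(r,r')=\int_{r'}^rU(r,r'')\,D_l\cA(r'')\,U^l(r'',r')\dd r'',
\]
so that $\sum_{i,l}\E|D_lU_{0i}|\le C$. Since $|D_l\varphi(z_0)|\le CP_{0l}$, the
claim follows.

Now fix $i\ne j$. For two arrays of inputs put
$G(\xi,\xi')=V_i(\xi)\cdot\Gamma(z_i(\xi),z_j(\xi'))$. Pass from $\E G(\xi,\xi)$ to
$\E G(\xi,\xi')$ by changing the second array one site at a time. In the step at
site $l$, display only the two inputs at that site. By symmetry, this step equals
\[
\tfrac12\,\E\bigl[G(\xi_l,\xi_l)-G(\xi_l,\xi_l')
-G(\xi_l',\xi_l)+G(\xi_l',\xi_l')\bigr].
\]
The same mixed difference of $\Gamma(z_i,z_j)$ is $O(P_{il}P_{jl})$. For
$l\notin\{i,j\}$ this uses the second derivatives of $\Gamma$, and for
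$l\in\{i,j\}$ its Lipschitz bound. The step is therefore at most
$C(\E|D_lV_i|+P_{0i}P_{il})P_{jl}$ in modulus. Multiply by
$|v_{ij}|\le\|v\|_\infty$, and sum over $j$, then over $l$ and $i$. We get
$\sum_i|\E\,V_i\cdot\Xi_i|\le C\|v\|_\infty$. Gronwall's lemma in \eqref{eq:psi}
concludes the proof.
\end{proof}

\subsection{Expansion in a weak kernel}
For a finite connected multigraph $G$ with $|G|$ edges, put
\[
\cZ_G(u)=\sum_{\mathbf j}\ \prod_{\{a,b\}\in E(G)}u(\mathbf j_a-\mathbf j_b).
\]
The sum is over all maps $\mathbf j$ from the vertices to $\Lambda_N$ that send one
chosen vertex to $0$. It does not depend on this choice. Gluing two graphs at a
vertex multiplies their sums.

\begin{lemma}\label{lem:graphs}
For every $k_0$ there are constants $c_{G,l}$, independent of $N$, such that for
$\|u\|_1+|\varsigma|\le1$,
\[
\Phi(u,s_\infty+\varsigma)=\sum_{|G|+l\le k_0}c_{G,l}\,\cZ_G(u)\,\varsigma^l
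+O\bigl((\|u\|_1+|\varsigma|)^{k_0+1}\bigr).
\]
\end{lemma}

\begin{proof}
Normalize $\|u\|_1+|\varsigma|=1$ and use the parameters
$(\tau u,s_\infty+\tau\varsigma)$. Call $\cZ_G(u)\varsigma^l$ a \emph{monomial} of
degree $|G|+l$. By Taylor's formula and the bounds on the derivatives, it is enough
to show that $\partial_\tau^k\Phi$ at $\tau=0$ is a fixed linear combination of
monomials of degree $k$.

A \emph{tree expression} of degree $k$ at site $i$ is a finite sum of terms
\[
\cZ_G(u)\,\varsigma^l\sum_{\mathbf j:\ \mathbf j_{\rm root}=i}\
\prod_{\{a,b\}\in E(\mathcal T)}u(\mathbf j_a-\mathbf j_b)\
\varphi\bigl(r;(\xi_{\mathbf j_a})_{a\in\mathcal T}\bigr),
\qquad |G|+l+|\mathcal T|=k.
\]
Here $\mathcal T$ is a rooted tree. The function $\varphi$ does not depend on $N$,
$u$, $\varsigma$ or $i$, and $\sup_r|\varphi|$ has all moments, whichever inputs
coincide. Products of tree expressions at $i$ are tree expressions, and the degrees
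add. If $Y_j$ has degree $k$, then $\sum_ju_{ij}\varphi(r;\xi_i,\xi_j)Y_j$ has
degree $k+1$.

The expectation of a tree expression is a combination of monomials of the same
degree. Indeed, $\E\varphi$ depends only on the partition of the vertices of
$\mathcal T$ according to their labels. By M\"obius inversion, the sum over labelings
with a given partition is an integer combination of the sums
$\cZ_{\mathcal T/\pi}(u)$ over coarser partitions $\pi$. The same holds when
$\varphi$ depends on a further parameter; the coefficients then depend on it.

We show by induction that $\partial_\tau^k\theta_i$ at $\tau=0$ is a tree expression
of degree $k$. At $\tau=0$, $z_i$ is a function of $\xi_i$ alone and $\cA$ is
diagonal. By the chain rule and the properties above, the source $\Xi_i$ in
\eqref{eq:var} is a tree expression of degree $k$. So is
\[
\hat Y_i(r)=\int_0^rU_{ii}(r,r')\,\Xi_i(r')\dd r'.
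\]
The difference $Y-\hat Y$ solves \eqref{eq:var} with source
$s_\infty\E'[\nabla_2\Gamma(z_i,z_0')\hat Y_0']$. This source is a combination of
monomials of degree $k$, with coefficients depending on $(r,\xi_i)$ only. By
linearity, $Y_i-\hat Y_i$ has the same form. This completes the induction. The chain
rule for $f(z_0(t))$ and one more expectation prove the lemma.
\end{proof}

We also need a Young-type inequality. We write $\cZ_G(u_1,\dots,u_e)$ when the $l$th
edge carries the function $u_l$.

\begin{lemma}\label{lem:young}
Let $G$ be connected, with $e$ edges and no bridge, and let $u_1,\dots,u_e$ be even
functions on $\Z^d$ or on $\Lambda_N$. If $t_l\ge0$ and $\sum_lt_l=1$, then
\[
|\cZ_G(u_1,\dots,u_e)|\le\prod_l\|u_l\|_{1/(1-t_l)}.
\]
\end{lemma}

\begin{proof}
Every $G\setminus l$ is connected. Summing along a spanning tree bounds its graph sum
by the product of the $\ell^1$ norms on its edges. This settles the case where some
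$t_l=1$. Otherwise put $\tilde u_l=|u_l|^{1/(1-t_l)}$. Then
$\prod_l|u_l|=\prod_l\bigl(\prod_{l'\ne l}\tilde u_{l'}\bigr)^{t_l}$. H\"older's
inequality bounds the sum by
\[
\prod_l\Bigl(\prod_{l'\ne l}\|\tilde u_{l'}\|_1\Bigr)^{t_l}
=\prod_l\|\tilde u_l\|_1^{1-t_l}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
We may assume $D>0$. Take $\rho=N^\vartheta$ with $D/d<\vartheta<1$. Let
$w^<(k)=w(k)\mathbf 1_{|k|\le\rho}$ and
\[
u=w^<-\frac{\|w^<\|_1}{n-1}\,\mathbf 1_{k\ne0}.
\]
Then
\[
\sum_ku(k)=0,\qquad \|u\|_1\le C(\rho/N)^\beta,\qquad
\|w-u\|_\infty\le C\rho^{-d}.
\]
By Lemma \ref{lem:flat}, $\Phi(w,0)=\Phi(u,s_\infty+\varsigma_N)+O(\rho^{-d})$. Both
$\|u\|_1$ and $|\varsigma_N|\le\delta_N$ are bounded by negative powers of $N$. For
$k_0$ large, Lemma \ref{lem:graphs} therefore gives
\begin{equation}\label{eq:graphsum}
\E\br{\nu^N_t}f=\sum_{|G|+l\le k_0}c_{G,l}\,\cZ_G(u)\,\varsigma_N^l+O(N^{-D}).
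\end{equation}

If $G$ has a loop, then $\cZ_G(u)=0$ because $u(0)=0$. If $G$ has a bridge, then
$\cZ_G(u)$ contains the factor $\sum_ku(k)=0$. Apart from the one-vertex graph, only
loopless graphs without bridges remain, and they have $e\ge2$ edges. Fix such a
graph. By multilinearity and Lemma \ref{lem:young} with one $t_l=1$,
\[
\cZ_G(u)=\cZ_G(w^<)+O(N^{-d}).
\]
Let $J(k)=|k|^{-\alpha}\mathbf 1_{k\ne0}$ on $\Z^d$ and
$J_\rho=J\mathbf 1_{|k|\le\rho}$. Once $e\rho<N$, every contributing labeling lifts
to $\Z^d$, so $\cZ_G(w^<)=\varepsilon_N^e\cZ_G(J_\rho)$. Note that
$J\in\ell^{1/(1-t')}$ if and only if $t'>\beta/d$.

If $e\beta\ge d$, Lemma \ref{lem:young} with all $t_l=1/e$ gives
$\cZ_G(J_\rho)\le\rho^{e\beta-d+o(1)}$.

If $e\beta<d$, the same choice gives $\cZ_G(J)<\infty$. The difference
$\cZ_G(J)-\cZ_G(J_\rho)$ is at most a sum of $e$ terms in which one edge carries
$J-J_\rho$ and the others carry $J$. Give each of the others an exponent $t_l$
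slightly above $\beta/d$. The distinguished edge then has an exponent $t'$ slightly
below $1-(e-1)\beta/d$, with $t'>\beta/d$. Since
$\|J-J_\rho\|_{1/(1-t')}\le C\rho^{\beta-dt'}$, the difference is at most
$\rho^{e\beta-d+o(1)}$.

In both cases
$\varepsilon_N^e\rho^{e\beta-d+o(1)}\le\rho^{-d+o(1)}=O(N^{-D})$. So
\eqref{eq:graphsum} yields the first claim, with
\[
\mathcal P(\varepsilon,\varsigma)
=\sum c_{G,l}\,\cZ_G(J)\,\varepsilon^{|G|}\varsigma^l.
\]
The sum is over loopless graphs without bridges such that $|G|\beta<d$ and
$|G|+l\le k_0$. The numbers $\cZ_G(J)$ are values of the graph zeta functions of
\cite{BR}.

If $d\le3$, Lemma \ref{lem:lattice}(4) gives
$\mathcal P(\varepsilon_N,\varsigma_N)
=\mathcal P(\varepsilon_N,Z_d(\alpha)\varepsilon_N)+o(N^{-d/2})$. Take $D>d/2$,
discard the powers $\varepsilon_N^k$ with $k\beta>d/2$, and apply Theorem
\ref{th:clt}. This proves \eqref{eq:full}.
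\end{proof}

\appendix
\section{Proof of the lattice estimates}

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
Write $J(x)=|x|^{-\alpha}$ for $x\neq0$, and $J(0)=0$. Let
$\tilde\Psi_N=J(y_i-y_j)$ on $Q_i\times Q_j$. In the periodic model
$\Psi_N=\tilde\Psi_N$. In the box,
\begin{equation}\label{eq:dilate}
\Psi_N=\Bigl(1+\frac1{2N}\Bigr)^{-\alpha}\tilde\Psi_N.
\end{equation}

(1) A displacement of size $r$ changes $J(x)$ by at most $Cr|x|^{-\alpha-1}$ when
$|x|\ge2r$. The ball of radius $Cr$ carries a mass $O(r^\beta)$. Both quantities are
therefore at most
\[
C\Bigl(r^\beta+r+r\int_r^{\sqrt d}s^{\beta-2}\dd s\Bigr),
\]
with $r=|x-x'|$ for the first and $r=h$ for the second. This gives the stated bounds.

(2) Assume $\|u\|_{C^\eta}\le1$. Replacing $\Psi_N$ by $\tilde\Psi_N$ costs $O(h)$.
Replacing $u$ by $u(y_j)$ on each $Q_j$ then costs $O(h^{1+\eta}\ln N)$. The cells
with $|i-j|\le2\sqrt d$ contribute $O(h)$. For the other cells, Taylor's formula
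gives
\[
\int_{Q_j}\bigl[J(y_i-y_j)-J(x-y)\bigr]\dd y
=\nabla J(i-j)\cdot(y_i-x)+O(h|i-j|^{-d-1}).
\]
Here we used that $y_j$ is the centre of $Q_j$ and that $\nabla J$ is homogeneous of
degree $-d$. The remainders sum to $O(h)$. Since $|y_i-x|\le Ch$, it remains to bound
$\sum_j\nabla J(i-j)u(y_j)$. Replacing $u(y_j)$ by $u(y_i)$ costs
\[
C\sum_{0<|k|\le CN}|k|^{-d}(h|k|)^\eta\le C.
\]
As $\nabla J$ is odd, the terms with $|i-j|_\infty<\ell_i$ then cancel. The others
sum to $O(\ln(3N/\ell_i))$.

(3) By \eqref{eq:dilate} and (1), in the box
\[
\iint(\Psi_N-\tilde\Psi_N)H=-\frac\alpha{2N}\iint\Psi H+o(1/N).
\]
In $\iint(\tilde\Psi_N-\Psi)H$, replace $H$ by $H(y_i,y_j)$ on $Q_i\times Q_j$. The
error is $O((\delta_N+h)h^\eta)=o(h^{\beta\wedge1})$. Let
$\Upsilon(x)=\prod_l(1-|x^{(l)}|)_+$ be the density of the difference of two uniform
points of the unit cube. We are left with
\begin{equation}\label{eq:chi}
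h^\beta\cdot h^d\sum_{i,j}\chi(i-j)H(y_i,y_j),\qquad
\chi(k)=J(k)-\int_{\R^d}\Upsilon(x-k)J(x)\dd x.
\end{equation}
On the torus, the pairs with $|i-j|_\infty=N$ must be treated separately. There are
$O(h^{1-2d})$ of them and each contributes $O(h^{2d+1})$, for a total of $O(h^2)$.

Since $\Upsilon$ is even, $\chi(k)=O((1+|k|)^{-\alpha-2})$. If $\beta\ge2$, then
\eqref{eq:chi} is $O(h^2\ln N)$, and so is the term containing $Z_d(\alpha)$ in the
statement. If $\beta<2$, then $\chi$ is summable. By dominated convergence,
\eqref{eq:chi} equals
\[
h^\beta\Bigl(\sum_k\chi(k)\int H(x,x)\dd x+o(1)\Bigr).
\]
It remains to identify the constant. Since $\sum_k\Upsilon(x-k)=1$,
\[
\sum_k\chi(k)=\sum_k\Bigl(J(k)-\int_{|x|>1}\Upsilon(x-k)J(x)\dd x\Bigr)
-\frac{\kappa_d}{d-\alpha}.
\]
The series on the right is holomorphic for $\operatorname{Re}\alpha>d-2$. For
$\alpha>d$, its integrals add up to $\kappa_d/(\alpha-d)$, so the right side equals
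$\sum_{k\ne0}|k|^{-\alpha}$. Hence $\sum_k\chi(k)=Z_d(\alpha)$.

(4) We have $\varsigma_N=\iint(\Psi_N-\Psi)$. Take $H=1$ above; no error then comes
from freezing $H$. If $\beta\ge2$, the claim has already been shown. If $\beta<2$,
the terms missing from $h^\beta\sum_k\chi(k)$ are bounded by
$h^\beta\sum_{|k|_\infty\ge N}|\chi(k)|=O(h^2)$.
\end{proof}

\end{document}
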